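# The reduction number of socle ideals in Buchsbaum rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q$ be a parameter ideal in a Buchsbaum local ring $A$ of dimension $d$, depth $t$, and multiplicity at least two, and put $I=Q:\mathfrak m$. In residue characteristic zero we prove that the reduction number of $I$ is at most $1+(1-t/d)(\mathrm r(A)-\ell_A(I/Q))$, where $\mathrm r(A)$ is the type of $A$. The coefficient $1-t/d$ is optimal for all $0\le t<d$. In every characteristic and for all $0<t<d$, we find the least multiplicity at which $I^2=QI$ can fail for a minimal reduction $Q$ of $\mathfrak m$. We also show that this equality depends only on $Q+\mathfrak m^2$.

## 1. Introduction.

Throughout, $(A,\mathfrak m,k)$ is a Noetherian local ring of dimension $d\ge1$, depth $t$, and multiplicity $e\ge2$. We study the socle ideal $I=Q:\mathfrak m$ of a parameter ideal $Q$ and its reduction number
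$$\mathrm r_Q(I)=\min\{n\ge0\mid I^{n+1}=QI^n\}.$$
Corso, Huneke, Polini, and Vasconcelos [CHV, CP, CPV] showed that this number is $1$ when $A$ is Cohen-Macaulay.

Goto and Sakurai [GSa1] took up the Buchsbaum case. They proved that $I^2=QI$ when $\ell_A(I/Q)$ equals the type $\mathrm r(A)=\sup_Q\ell_A((Q:\mathfrak m)/Q)$. They also estimated $\mathrm r_Q(I)$ sharply in dimension one and asked for uniform bounds in higher dimension. In [GSa2] they proved that $I^2=QI$ when $e=2$ and $t>0$, and gave counterexamples with $t=d-1$ and $e\ge 2d+2$.

The determinant trick gives a crude bound by the embedding dimension. Our purpose is to find the true size of $\mathrm r_Q(I)$ and the effect of the depth on it. Let $\mu$ be the number of generators of the canonical module of $\widehat A$.

**Theorem (1.1).** *Let $A$ be a Buchsbaum ring and put $\delta=\mathrm r(A)-\ell_A(I/Q)$.*

1. *If $\operatorname{char}k$ is zero or exceeds $(1-t/d)\delta$, then*
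$$\mathrm r_Q(I)\le 1+\Big(1-\frac td\Big)\delta .$$
2. *In every characteristic $\mathrm r_Q(I)\le1+\delta$, and $I^2=QI$ if $\delta\le t$.*
3. *Both assertions remain true with $\mu-1$ in place of $\delta$.*
4. *For any given $0\le t<d$, the coefficient $1-t/d$ cannot be lowered, even if the constant term is enlarged.*

In particular, $I^2=QI$ for all $Q$ once $\mu\le t+1$. This contains the theorem of [GSa2], since $e=2$ forces $\mu\le2$. In terms of the multiplicity we obtain the following.

**Theorem (1.2).** *Let $A$ be a Buchsbaum ring.*

1. *If $\operatorname{char}k=0$ and $d\ge2$, then $\mathrm r_Q(I)\le1+\frac12(d-t)(e-1)$.*
2. *If $\operatorname{char}k=0$ and $Q$ is a reduction of $\mathfrak m$, then $\mathrm r_Q(I)\le1+(1-t/d)(e-2)$. The coefficient is optimal for all $0\le t<d$.*
3. *Let $0<t<d$ and let $Q$ be a reduction of $\mathfrak m$. Then $I^2=QI$ if*
$$e<\binom{d-1}{t-1}+t+4.$$
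*For every other value of $e$ there is a counterexample of dimension $d$ and depth $t$, over any field.*

For $t=d-1$ the threshold is $2d+2$. Thus the smallest examples of [GSa2], in which $Q$ is a reduction of $\mathfrak m$, are extremal.

The later positive results concern special parameter ideals. These are ideals with a generator that is a product of nonunits [GSa3, GHS], ideals in a high power of $\mathfrak m$ in a generalized Cohen-Macaulay ring [CT], and ideals contained in $\mathfrak m^2$ in a Buchsbaum ring (combine [CQ] with [GSa1]). The next theorem accounts for the Buchsbaum cases.

**Theorem (1.3).** *In a Buchsbaum ring, $\ell_A(I/Q)$ and $\ell_A(I^2/QI)$ depend only on $Q+\mathfrak m^2$. Moreover $I^2=QI$, unless $Q$ is generated by part of a minimal basis of $\mathfrak m$.*

A bound in terms of $d$ and $e$ also holds without the Buchsbaum hypothesis.

**Theorem (1.4).** *Suppose that $A$ contains a field and that $\dim\widehat A/\mathfrak p=d$ for all $\mathfrak p\in\operatorname{Ass}\widehat A$. Then $\mathrm r_Q(I)<e(d+e-1)$.*

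We do not claim that (1.2)(1) or (1.4) is sharp. We also do not know whether the condition on the characteristic in (1.1)(1) is needed.

Section 2 studies the limit closure of $Q$. Section 3 contains the main step, an estimate for the rank of the Sally module of $I$, and deduces the bounds in (1.1) and (1.2). Section 4 proves (1.3) and (1.4). The examples of Section 5 establish the assertions of optimality.

## 2. Preliminaries.

In this section and the next, $A$ is a Buchsbaum ring. Put $h^i=\ell_A(\mathrm H^i_{\mathfrak m}(A))$ for $i<d$. Write $Q=(a_1,\dots,a_d)$ and $\Lambda=\{1,\dots,d\}$. For $F\subseteq\Lambda$ let $Q_F=(a_j\mid j\in F)$, and for $F\ne\Lambda$ let $U_F=Q_F:\mathfrak m$. We abbreviate $F\setminus\{j\}$ to $F-j$.

We recall some standard facts ([SV, Chap. I], [H]). For $F\neq\Lambda$ the ring $A/Q_F$ is Buchsbaum, so $\mathfrak m$ kills its local cohomology below the top degree. We have
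$$U_F/Q_F=\mathrm H^0_{\mathfrak m}(A/Q_F),\qquad U_F=Q_F:a_j^n\ \ (j\notin F,\ n\ge1),\qquad Q_F\cap Q^2=Q_FQ. \tag{2.1}$$
By [GSa1, Proposition (2.3)], every Noetherian local ring with $e\ge2$ satisfies
$$\mathfrak mI^n=\mathfrak mQ^n\qquad(n\ge1). \tag{2.2}$$
Hence, however an element of $\mathfrak mI$ is written as $\sum a_jm_j$, all the $m_j$ lie in $\mathfrak m$.

We use the generalized fractions $[z/b_1,\dots,b_d]\in\mathrm H^d_{\mathfrak m}(A)$, where $b_1,\dots,b_d$ is a system of parameters [SZ]. Such a fraction is linear in $z$ and vanishes for $z\in(b_1,\dots,b_d)$. It is unchanged when $z$ and one $b_j$ are multiplied by the same element, provided the denominator remains a system of parameters.

Write $[z/a]=[z/a_1,\dots,a_d]$. The *limit closure* $L=\{z\in A\mid [z/a]=0\}$ depends only on $Q$. By [G] and [CHL] (see also [MQ, Lemma 3.3]),
$$L=Q+\sum_{j=1}^dU_{\Lambda-j},\qquad \ell_A(L/Q)=\sum_{i=0}^{d-1}\binom dih^i,\qquad \ell_A(A/L)=\mathrm e^0_Q(A)-\sum_{i=1}^{d-1}\binom{d-1}{i-1}h^i. \tag{2.3}$$

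Put $J=(L:\mathfrak m)\cap\mathfrak m$, so that $Q\subseteq L\subseteq I\subseteq J\subseteq\mathfrak m$. The module $J/L$ embeds in the socle of $\mathrm H^d_{\mathfrak m}(A)$, which has length $\mu$. Since $\mathrm r(A)=\sum_{i<d}\binom dih^i+\mu$ by [GSu, Theorem (2.5)], we get
$$\ell_A(J/I)\le\mu-\ell_A(I/L)=\delta. \tag{2.4}$$

**Lemma (2.5).** *Let $n\ge1$ and suppose that $\sum_{|\alpha|=n}c_\alpha a^\alpha\in Q^{n+1}$. Then every $c_\alpha$ lies in $L$, and the coefficient of $a_j^n$ lies in $Q+U_{\Lambda-j}$. In particular, $\sum a_jc_j\in QI$ if and only if all $c_j\in I$.*

*Proof.* We have $c_\alpha a^\alpha\in(a_1^{\alpha_1+1},\dots,a_d^{\alpha_d+1})$, whence $[c_\alpha/a]=0$. If $c$ is the coefficient of $a_j^n$, then $a_j^n(c-a_jb)\in Q_{\Lambda-j}$ for some $b\in A$, and (2.1) applies. The last assertion follows because $L\subseteq I$. ∎

The depth enters through the next result. Put $\overline U_F=(U_F+Q)/Q$.

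**Proposition (2.6).** *There is a decomposition $L/Q=\bigoplus_{F\ne\Lambda}W_F$ of $k$-spaces such that $\dim_kW_F=h^{|F|}$ and $\overline U_F=\bigoplus_{G\subseteq F}W_G$. In particular, $W_F=0$ if $|F|<t$.*

*Proof.* For $n\geq0$ with $n+|F|<d$, put
$$C_F^n=\operatorname{Coker}\Big(\bigoplus_{j\in F}\mathrm H^n_{\mathfrak m}(A/Q_{F-j})\to\mathrm H^n_{\mathfrak m}(A/Q_F)\Big).$$
Let $l\in F$ and $G\subseteq F-l$. The Buchsbaum ring $A/Q_G$ has dimension at least $n+2$. So multiplication by $a_l$ yields an exact sequence
$$0\to\mathrm H^n_{\mathfrak m}(A/Q_G)\to\mathrm H^n_{\mathfrak m}(A/Q_{G\cup\{l\}})\to\mathrm H^{n+1}_{\mathfrak m}(A/Q_G)\to0,$$
natural in $G$. Hence $C^n_F\cong C^{n+1}_{F-l}$, and by iteration $C^0_F\cong\mathrm H^{|F|}_{\mathfrak m}(A)$.

Let $W_F$ be a complement of $\sum_{j\in F}\overline U_{F-j}$ in $\overline U_F$. It is a homomorphic image of $C^0_F$, so $\dim_kW_F\le h^{|F|}$. By induction $\overline U_F=\sum_{G\subseteq F}W_G$. Thus the $W_F$ span $L/Q$, whose dimension is $\sum_{F\ne\Lambda}h^{|F|}$ by (2.3). Therefore the sum is direct and $\dim_kW_F=h^{|F|}$. ∎

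**Lemma (2.7).** *$IJ\subseteq QJ$. Hence $I^{n+1}\subseteq Q^nJ$ for all $n\ge0$.*

*Proof.* Let $x\in I$, $y\in J$, and $s\in\mathfrak m$. Write $xy=\sum a_jc_j$ and $sx=\sum a_jm_j$ with $c_j,m_j\in\mathfrak m$. Then $\sum a_j(sc_j-ym_j)=0$, so $sc_j-ym_j\in L$. As $ym_j\in L$, we get $c_j\in J$. ∎

**Lemma (2.8).** *Let $x\in I$ and $g=\sum_\nu s_\nu s'_\nu$ with $s_\nu,s'_\nu\in\mathfrak m$. Write $s'_\nu x=\sum_ja_jm_{\nu j}$ and put $x_j=\sum_\nu s_\nu m_{\nu j}$. Then $x_j\in\mathfrak m^2$ and $gx=\sum a_jx_j$. If $s\in\mathfrak m$ and $sx=\sum a_jm_j$, then*
$$sx_j\equiv gm_j \pmod{Q_{\Lambda-j}}.$$

*Proof.* Only the congruence needs proof. From $\sum_ja_j(sm_{\nu j}-s'_\nu m_j)=0$ we get $sm_{\nu j}-s'_\nu m_j\in U_{\Lambda-j}$. Multiply by $s_\nu$ and sum over $\nu$. ∎

**Proposition (2.9).** *$(I\cap\mathfrak m^2)I\subseteq QI$ and $LI\subseteq QI$.*

*Proof.* If $g\in I\cap\mathfrak m^2$ in Lemma (2.8), then $gm_j\in Q$. So $x_j\in I$, which proves the first inclusion.

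For the second it suffices, by symmetry, to show that $ux\in QI$ for $u\in U_{\Lambda-d}$ and $x\in I$. If $d=1$, then $ux=0$. Otherwise write $ux=\sum_{j<d}a_jc_j$. By symmetry again, we need only show that $c_1\in I$.

Let $C=A/(a_2,\dots,a_{d-1})$, a Buchsbaum ring of dimension two, and let $W=\mathrm H^0_{\mathfrak m}(C)=(0):_Ca_1$. Take $s\in\mathfrak m$ outside the minimal primes of $C$. Then $W\cap sC=(0)$, because $(0):_Cs^2=(0):_Cs$. Write $su=\sum_{j<d}a_jm_j$ with $m_j\in\mathfrak m$.

For any $s'\in\mathfrak m$ we have $s'u\in a_1C$, and hence $s'm_1\in sC+W$. Thus $\mathfrak m^2m_1\subseteq sC$. Since $C/sC$ is Buchsbaum of dimension one, $\mathfrak m m_1\subseteq sC$. Consequently the element $sc_1-xm_1$ of $C$ lies in $W\cap sC=(0)$, so $sc_1\in Q$ in $A$. By prime avoidance such elements $s$ generate $\mathfrak m$. Hence $c_1\in I$. ∎

## 3. Proofs of Theorems (1.1) and (1.2).

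Replacing $A$ by $A[X]_{\mathfrak mA[X]}$, we assume that $k$ is infinite. Put $V=J/I$, $v=\dim_kV$, and $P=k[T_1,\dots,T_d]$. By Lemma (2.5), the substitution $T_j\mapsto a_j$ gives an isomorphism
$$V\otimes_kP\cong\bigoplus_{n\ge0}Q^nJ/Q^nI.$$
By Lemma (2.7), this free $P$-module contains the Sally module [V1]
$$S=\bigoplus_{n\ge1}I^{n+1}/Q^nI$$
as a graded submodule. Let $\rho=\operatorname{rank}_PS$.

**Proposition (3.1).** *$d\rho\le(d-t)v$.*

*Proof.* For $\lambda\in k^d$ let $S(\lambda)\subseteq V$ be the image of $S$ under $T\mapsto\lambda$. Then $\dim_kS(\lambda)=\rho$ on a nonempty Zariski open set, and this set contains a basis of $k^d$. After a linear change of the generators of $Q$, we may assume that it contains the standard basis $\varepsilon_1,\dots,\varepsilon_d$.

Let $\mathfrak m=(s_1,\dots,s_m)$ and embed $V$ in $(L/Q)^m$ by $c\mapsto(s_1c,\dots,s_mc)$. Choose a basis of each summand $W_F$ in each copy of $L/Q$, and give its vectors the label $F$. By Proposition (2.6) we obtain a basis of $(L/Q)^m$ in which every label has at least $t$ elements.

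The space $S(\varepsilon_j)$ is spanned by the coefficients $c$ of $a_j^n$ in elements $z=\sum_{|\alpha|=n} c_\alpha a^\alpha\in I^{n+1}$, where $c_\alpha\in J$ and $n\ge1$. Since $\mathfrak mz\subseteq Q^{n+1}$ by (2.2), Lemma (2.5) gives $\mathfrak mc\subseteq Q+U_{\Lambda-j}$. Hence $S(\varepsilon_j)$ lies in the span of the basis vectors whose labels do not contain $j$.

Order the basis, and call the first basis vector occurring in a nonzero element its leading vector. A subspace of dimension $n$ has exactly $n$ leading vectors. Each leading vector of $S(\varepsilon_j)$ is one of the $v$ leading vectors of $V$. A vector with label $F$ can occur in this way for at most $d-|F|\le d-t$ values of $j$. Counting gives $d\rho\le(d-t)v$. ∎

The first part of the next proposition follows Vasconcelos's method of combining the Cayley-Hamilton theorem with polarization [V2]. The second is the determinant argument of [R] and [KNSS], which Lemma (2.7) makes available here.

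**Proposition (3.2).** *If $\rho!$ is a unit of $A$, then $\mathrm r_Q(I)\le\rho+1$. In any case $\mathrm r_Q(I)\le v+1$.*

*Proof.* If $\rho=0$, then $S=0$ and $I^2=QI$. So assume $\rho\ge1$. Let $y_1,\dots,y_v\in J$ represent a basis of $V$. For each $x\in I$ choose $q_{il}(x)\in Q$ with
$$xy_i\equiv\sum_lq_{il}(x)y_l\pmod{QI}.$$
The classes of the $q_{il}(x)$ in $Q/\mathfrak mQ=P_1$ define a $P$-linear endomorphism $\Phi$ of $V\otimes P$ of degree one.

Let $z\in I^{n+1}$ with $n\ge1$. Write $z=z_0+z_1$ with $z_0\in\sum Q^ny_i$ and $z_1\in Q^nI$. Then $\Phi$ sends the class of $z$ to that of $xz_0\in I^{n+2}$, while $xz_1\in QI^{n+1}$. Thus $\Phi(S)\subseteq S$, and $\Phi$ induces multiplication by $x$ on
$$S/P_+S=\bigoplus_{n\ge1}I^{n+1}/QI^n.$$

Let $\chi(X)$ be the characteristic polynomial of $\Phi$ on $S\otimes_P\operatorname{Frac}P$. It is a monic factor of degree $\rho$ of the homogeneous polynomial $\det(X-\Phi)\in P[X]$. By Gauss's lemma, $\chi$ lies in $P[X]$ and is homogeneous. As $S$ is torsionfree, $\chi(\Phi)S=0$. Hence $\Phi^\rho S\subseteq P_+S$, and so
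$$x^\rho I^2\subseteq QI^{\rho+1}\qquad\text{for all }x\in I.$$
If $\rho!$ is a unit, the powers $x^\rho$ generate $I^\rho$. This proves the first assertion.

For the second, take $x_1,\dots,x_v\in I$ and let $\Delta$ be the determinant of the matrix $\operatorname{diag}(x_1,\dots,x_v)-(q_{il}(x_i))$. This matrix has entries in $I$ and sends the column $(y_l)$ to a column with entries in $QI$. Hence $\Delta y_l\in QI^v$ for all $l$. Since $I^2\subseteq QI+\sum Qy_l$, we get $\Delta I^2\subseteq QI^{v+1}$. Finally $\Delta\equiv x_1\cdots x_v \pmod{QI^{v-1}}$, so $I^{v+2}=QI^{v+1}$. ∎

**Proposition (3.3).** *Suppose that $I^2\ne QI$. Then $v\ge t+1$. If $t>0$, then also $\ell_A(\mathfrak m/I)\ge t+2$.*

*Proof.* Take $z=\sum a_jc_j\in I^2\setminus QI$ with $c_j\in J$. Change the generators of $Q$ and subtract an element of $QI$, so that $z=\sum_{j=1}^na_jc_j$ with $n\ge1$ and $c_1,\dots,c_n$ linearly independent in $V$. Put $F=\{1,\dots,n\}$.

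For $s\in\mathfrak m$ we have $sz\in Q_F\cap Q^2=Q_FQ$. So there are elements $w_j\equiv sc_j\pmod Q$ with
$$\sum_{j\in F}a_jw_j=0,\qquad\text{and hence}\quad w_j\in U_{F-j}. \tag{3.4}$$
If $n\le t$, then $U_{F-j}\subseteq Q$ by Proposition (2.6). This gives $c_j\in I$, a contradiction. Thus $v\ge n\ge t+1$.

For the second assertion we may assume that $n=t+1\ge2$. Then $\overline U_{F-j}=W_{F-j}$. By (3.4), for $j\ne1$ the class of $c_1c_j$ lies in $W_{F-1}\cap W_{F-j}=0$. So $c_1c_j\in Q$.

Now take $s=c_1$ in (3.4). Then $w_n\in Q$, say $w_n=\sum_{j\in\Lambda}a_jb_j$. In fact $w_n\in Q_{F-n}$, because $U_G\cap Q=Q_G$ for every $G\neq\Lambda$ ([H]; see [GSa1, (2.7)]). So we may take $b_j=0$ for $j\ge n$. Then $\sum_{j<n}a_j(w_j+a_nb_j)=0$, whence
$$w_1+a_nb_1\in U_{F\setminus\{1,n\}}\subseteq Q.$$
Thus $c_1^2\in Q$ as well. It follows that $c_1\cdot(I+(c_1,\dots,c_n))\subseteq Q$. As $c_1\notin I$, we have $I+(c_1,\dots,c_n)\ne\mathfrak m$. Hence $\ell_A(\mathfrak m/I)\ge n+1$. ∎

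*Proof of Theorem (1.1).* By (2.4), $v\le\delta$. So assertions (1) and (2) follow from Propositions (3.1), (3.2), and (3.3). If $I=L$, then $I^2=QI$ by Proposition (2.9). If $I\ne L$, then $\delta\le\mu-1$ by (2.4). This gives (3). Assertion (4) is proved in Example (5.2). ∎

To pass to the multiplicity we need the following estimate.

**Lemma (3.5).** *$\mu\le e+\sum_{i=2}^{d-1}\binom{d-1}{i-2}h^i$.*

*Proof.* For a parameter ideal $\mathfrak q=(z_1,\dots,z_d)$, let $\lambda(A)$ be the length of $(0):_{\mathrm H^d_{\mathfrak m}(A)}\mathfrak q$. Then $\mu\le\lambda(A)$. Since $\mathfrak q$ may be taken to be a reduction of $\mathfrak m$, it suffices to show that
$$\lambda(A)\le\mathrm e^0_{\mathfrak q}(A)+\sum_{i=2}^{d-1}\binom{d-1}{i-2}h^i.$$
For $d=1$ this is an equality. For $d\ge2$ put $A'=A/(z_1)$, and take Koszul cohomology with respect to $z_2,\dots,z_d$ in
$$0\to\mathrm H^{d-1}_{\mathfrak m}(A)\to\mathrm H^{d-1}_{\mathfrak m}(A')\to(0):_{\mathrm H^d_{\mathfrak m}(A)}z_1\to0.$$
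We obtain $\lambda(A)\le\lambda(A')+(d-2)h^{d-1}$. Induction finishes the proof, because $\mathrm e^0_{\mathfrak q}(A')=\mathrm e^0_{\mathfrak q}(A)$ and $h^i(A')=h^i+h^{i+1}$ for $i\le d-2$. ∎

*Proof of Theorem (1.2).* Applied to a reduction of $\mathfrak m$, formula (2.3) gives Goto's inequality
$$\sum_{i=1}^{d-1}\binom{d-1}{i-1}h^i\le e-1. \tag{3.6}$$
For $2\le i<d$ we have $\binom{d-1}{i-2}\le\frac{d-2}2\binom{d-1}{i-1}$. Hence $\mu-1\le\frac d2(e-1)$ for $d\geq2$, by Lemma (3.5). Assertion (1) now follows from Theorem (1.1).

Let $Q$ be a reduction of $\mathfrak m$ and suppose that $I^2\ne QI$. Then $I\ne L$, so (2.3) gives
$$v\le\ell_A(\mathfrak m/I)\le\ell_A(A/L)-2=e-2-\sum_{i=1}^{d-1}\binom{d-1}{i-1}h^i.$$
Propositions (3.1) and (3.2) yield the bound in (2). If $0<t<d$, then $h^t\ge1$, and Proposition (3.3) yields $e\ge\binom{d-1}{t-1}+t+4$. The assertions of optimality are proved in Examples (5.2) and (5.3). ∎

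When $e=2$, inequality (3.6) forces $h^i=0$ for $2\le i<d$. So $\mu\le2$, as asserted in Section 1.

## 4. Proofs of Theorems (1.3) and (1.4).

*Proof of Theorem (1.3).* Suppose first that $Q$ is not generated by part of a minimal basis of $\mathfrak m$. We may then assume that $a_d\in\mathfrak m^2$. For $x\in I$, Lemma (2.8) gives $a_dx=\sum a_jx_j$ with $x_j\in\mathfrak m^2$. So $x-x_d\in L$. Thus $I=L+(I\cap\mathfrak m^2)$, and $I^2=QI$ by Proposition (2.9).

Now let $Q'$ be a parameter ideal with $Q'+\mathfrak m^2=Q+\mathfrak m^2$. Choose generators $a'_j$ of $Q'$ with $a'_j\equiv a_j\pmod{\mathfrak m^2}$. By prime avoidance for cosets, we can choose $c_j\in a_j+\mathfrak m^2$ successively so that both
$$c_1,\dots,c_j,a_{j+1},\dots,a_d\qquad\text{and}\qquad c_1,\dots,c_j,a'_{j+1},\dots,a'_d$$
are systems of parameters. It therefore suffices to change one generator. So let $Q'=(a_1,\dots,a_{d-1},b)$, where $b=a_d+g$ and $g=\sum s_\nu s'_\nu\in\mathfrak m^2$. Primes will mark the objects attached to $Q'$.

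Put $N=\{[x/a]\mid x\in I\}\cong I/L$. For $x\in I$ take $x_j$ as in Lemma (2.8) and put $x'=x+x_d$. That lemma gives $sx'\equiv bm_d\pmod{Q_{\Lambda-d}}$ for $s\in\mathfrak m$, so $x'\in I'$. Moreover
$$a_dx'=bx-\sum_{j<d}a_jx_j. \tag{4.1}$$
Hence $[x'/a_1,\dots,a_{d-1},b]=[x/a]$. Thus $N\subseteq N'$, and by symmetry $N=N'$. With (2.3) this gives $\ell_A(I/Q)=\ell_A(I'/Q')$.

For $z=\sum a_jc_j\in Q$ put
$$\tau_j(z)=[z/a_1,\dots,a_j^2,\dots,a_d]=[c_j/a].$$
By Lemma (2.5), the $\tau_j$ embed $I^2/QI$ in $(\mathrm H^d_{\mathfrak m}(A)/N)^d$.

For a second element $y\in I$ we repeat the construction with $s_\nu$ and $s'_\nu$ interchanged. That is, we write $s_\nu y=\sum_j a_jn_{\nu j}$ and put $y_j=\sum_\nu s'_\nu n_{\nu j}$ and $y'=y+y_d$. The elements $x'$ generate $I'$ modulo $L'$, and so do the elements $y'$. By Proposition (2.9), the products $x'y'$ generate $I'^2/Q'I'$. The theorem therefore follows from the next claim.

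**Claim (4.2).** *$\tau'_j(x'y')=\tau_j(xy)$ for all $j$.*

*Proof of Claim (4.2).* For $j=d$ this holds because $a_d^2x'y'\equiv b^2xy\pmod{Q_{\Lambda-d}}$.

Let $j<d$ and put $\mathfrak c=(a_j^2)+(a_l\mid l\ne j,d)$. By (4.1),
$$a_d^2x'y'\equiv b\,(a_dxy+E)\pmod{\mathfrak c},\qquad\text{where } E=gxy-a_jx_jy-a_jy_jx.$$
So $\tau'_j(x'y')-\tau_j(xy)=[E/a_1,\dots,a_j^2,\dots,a_d^2]$. Modulo $\mathfrak c+(a_d^2)$ we have
$$E\equiv a_dx_dy-a_jy_jx\equiv a_ja_d\sum_\nu m_{\nu d}n_{\nu j}-a_ja_d\sum_\nu n_{\nu j}m_{\nu d}=0.$$
This proves the claim and Theorem (1.3). ∎

*Proof of Theorem (1.4).* After completing and extending the coefficient field, we may assume that $A$ is complete and $k$ is infinite. Let $\mathfrak q=(z_1,\dots,z_d)$ be a reduction of $\mathfrak m$ and put $R=k[[z_1,\dots,z_d]]$. Then $A$ is a finite torsionfree $R$-module of rank $e$.

Let $\mathbb K$ be an algebraic closure of $\operatorname{Frac}R$. The $e$ factors of a composition series of the ring $A\otimes_R\mathbb K$ give $R$-algebra homomorphisms $g_1,\dots,g_e:A\to\mathbb K$. Their images generate a complete local domain $R'$, finite over $R$. The kernels of the induced maps $A\otimes_RR'\to R'$ have a product that vanishes in $A\otimes_R\mathbb K$. This product is therefore $R$-torsion.

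By [HH] there is a balanced big Cohen-Macaulay $R'$-algebra $B$. It is faithfully flat over the regular ring $R$, so $A\otimes_RB$ is $R$-torsionfree. Hence the kernels $\mathfrak P_i$ of the maps $A\otimes_RB\to B$ induced by the $g_i$ satisfy $\mathfrak P_1\cdots\mathfrak P_e=(0)$.

The limit closure of $\mathfrak q$ has colength at most $e$ ([CHL, Lemma 2.3]). Since $z_1,\dots,z_d$ is $B$-regular, $g_i$ maps this ideal into $(z_1,\dots,z_d)B$. So $\mathfrak b=g_i(\mathfrak m)B$ is generated by $n=d+e-1$ elements $b_1,\dots,b_n$.

Let $x_1,\dots,x_n\in I$. By (2.2) we can write $g_i(x_p)b_p=\sum_{j,q}g_i(a_j)\beta_{jpq}b_q$ with $\beta_{jpq}\in B$. Put
$$D_i=\det\Big(\operatorname{diag}(x_p\otimes1)-\Big(\sum_ja_j\otimes\beta_{jpq}\Big)_{p,q}\Big)\in A\otimes_RB.$$
The image of $D_i$ in $B$ kills $\mathfrak b$, which contains the nonzerodivisor $z_1$. Thus $D_i\in\mathfrak P_i$. Also $D_i\equiv x_1\cdots x_n$ modulo $QI^{n-1}(A\otimes_RB)$.

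We may choose the $n$ elements of $I$ independently for each $i$. Since $D_1\cdots D_e=0$, we obtain $I^{en}\subseteq QI^{en-1}(A\otimes_RB)$. Faithful flatness gives $I^{en}=QI^{en-1}$. ∎

## 5. Examples.

Fix a field $k$ and integers $0\le t<d$. Let $R=k[[a_1,\dots,a_d]]$, with maximal ideal $\mathfrak n$. Let $(K_\bullet,\partial)$ be the Koszul complex of $a_1,\dots,a_d$, with its usual basis $\{\varepsilon_G\}$, and put
$$\Omega=K_t/\partial K_{t+1}.$$
This is the $t$-th syzygy of $k$. Its rank is $\binom{d-1}{t-1}$, read as $0$ when $t=0$. Its only nonzero local cohomology below degree $d$ is $\mathrm H^t_{\mathfrak n}(\Omega)\cong k$.

Each ring $A$ below has an ideal $\mathfrak b=\Omega^n\oplus R^c$, with $n\geq1$ and $c\geq0$, on which $A$ acts through a surjection $A\to R$. In each case $A/\mathfrak b$ is Cohen-Macaulay of dimension $d$. Hence $\mathrm H^i_{\mathfrak m}(A)=0$ for $i\ne t,d$, and $\mathrm H^t_{\mathfrak m}(A)\cong k^n$. So $A$ is a Buchsbaum ring of depth $t$ ([SV, Chap. I, Proposition 2.12]).

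For the first construction, let $E_{pq}$ $(1\le p,q\le n)$ be a basis of $k^{n^2}$. Choose $r\ge2$ and distinct elements
$$v_i=\varepsilon_{F_i}\otimes E_{p_iq_i}\in K_t\otimes_kk^{n^2}\qquad(2\le i\le r),$$
such that $1\notin F_i$ and each of $1,\dots,n$ occurs among the $q_i$. Put
$$y_i=\partial(\varepsilon_1\wedge\varepsilon_{F_i})\otimes E_{p_iq_i}\quad(2\le i\le r),\qquad y_i=0\quad(i>r).$$
For $i\le r$, the element $y_i-a_1v_i$ is a combination of vectors $\varepsilon_G\otimes E_{pq}$ with $1\in G$. Let $M$ be the free module spanned by the basis vectors occurring in $y_2,\dots,y_r$. Set
$$A=R\oplus Rv_1\oplus M\oplus\bigoplus_{q=1}^nRs_q\oplus\mathfrak b,$$
where $v_1,s_1,\dots,s_n$ are new free generators.

Define a commutative $R$-bilinear product on $A$, with identity $1\in R$, by
$$v_iv_j=y_{i+j}\quad(1\le i,j\le r),\qquad(\varepsilon_G\otimes E_{pq})\,s_q=\text{the class of $\varepsilon_G$ in the $p$-th copy of }\Omega.$$
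All other products of generators of the summands different from $R$ are zero.

We have $y_iv_l=a_1y_{i+l}$. The element $y_i$ kills every other such generator; for $s_q$ this is because $\partial K_{t+1}$ vanishes in $\Omega$. So a triple product of these generators is zero unless it has the form $(v_iv_j)v_l=a_1y_{i+j+l}$. The product is therefore associative. The ring $A$ is local, $Q=\mathfrak nA$ is a reduction of $\mathfrak m$, and
$$e=\operatorname{rank}_RA=2+\operatorname{rank}M+n+n\binom{d-1}{t-1}+c.$$

**Proposition (5.1).** *$\mathrm r_Q(I)=r$.*

*Proof.* Put $x=v_1$. Modulo $Q$, the pairing of $M$ with $\bigoplus Rs_q$ has zero kernel on both sides, and all other products of the generators vanish. Hence $I=Q+(x)+\mathfrak b$. It follows that $I^m=QI^{m-1}+(x^m)$ for $m\ge2$. Since $x^m=a_1^{m-2}y_m$, we have $x^{r+1}=0$ and $I^{r+1}=QI^r$. Furthermore,
$$QI^{r-1}=Q^{r-1}\mathfrak b+\sum_{j=0}^{r-1}Q^{r-j}x^j.$$

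Let $\pi:A\to R$ be the coefficient of $v_r$. For $j<r$ we have $\pi(x^j)=0$, and for $j\geq1$ we have $x^jv_l=a_1^{j-1}y_{j+l}$. Thus $\pi(x^jA)\subseteq\mathfrak n^j$ for $j<r$, and so $\pi(QI^{r-1})\subseteq\mathfrak n^r$. But $\pi(x^r)=a_1^{r-1}$. Hence $I^r\ne QI^{r-1}$. ∎

**Example (5.2).** Take $c=0$ and let the $v_i$ run over all admissible vectors. Then
$$\mathrm r_Q(I)=1+\binom{d-1}tn^2,\qquad\operatorname{rank}M=\binom dtn^2.$$
The canonical module of $A$ is $\operatorname{Hom}_R(A,R)$. So $e$, $\mu$, and $\delta$ are all at most $\binom dtn^2+O(n)$. Now $\binom{d-1}t\big/\binom dt=1-t/d$. Letting $n\to\infty$ proves Theorem (1.1)(4) and the optimality in Theorem (1.2)(2).

**Example (5.3).** Take $n=1$ and $r=2$. Then $\operatorname{rank}M=t+1$, so that
$$e=\binom{d-1}{t-1}+t+4+c\qquad\text{and}\qquad I^2\ne QI.$$
As $c\ge0$ is arbitrary, this completes the proof of Theorem (1.2)(3). For $t=d-1$ and $c=0$ we recover the smallest example of [GSa2, Section 4], on which the construction is modelled.

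Our last example shows that Theorem (1.2)(3) needs the hypothesis that $Q$ is a reduction of $\mathfrak m$.

**Proposition (5.4).** *For every $e\ge\binom{d-1}{t-1}+3$ there is a Buchsbaum ring of dimension $d$, depth $t$, and multiplicity $e$ that has a parameter ideal with $I^2\ne QI$.*

*Proof.* The Koszul relation $\partial(\varepsilon_1\wedge\dots\wedge\varepsilon_{t+1})$ gives elements $w_1,\dots,w_{t+1}$ of a minimal basis of $\Omega$ with $\sum a_jw_j=0$. Let $D=R[[x,y]]$, and regard $\mathfrak b=\Omega\oplus R^c$ as a $D$-module killed by $x$ and $y$.

The ideal $\mathfrak a=(a_1x,\ a_1y,\ x^2-y^2)$ has height two and is generated by the maximal minors of
$$\begin{pmatrix}x&y&0\\y&x&a_1\end{pmatrix}.$$
So $D/\mathfrak a$ is Cohen-Macaulay of dimension $d$ and multiplicity $3$. The two Hilbert-Burch relations show that there is a $D$-linear map $\psi:\mathfrak a\to\mathfrak b$ sending $a_1y$ to $w_1$ and the other two generators to $0$. Put
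$$A=(D\ltimes\mathfrak b)/\{(f,-\psi(f))\mid f\in\mathfrak a\}.$$
Then $\mathfrak b$ is an ideal of $A$ with $A/\mathfrak b=D/\mathfrak a$, and $e=3+\binom{d-1}{t-1}+c$.

Let $b=y+a_1^2$ and consider the parameter ideal $Q=(b,a_2,\dots,a_d)$. In $A$ we have $a_1x=0$, $xy=bx$, $x\mathfrak b=(0)$, and
$$x^2=y^2=by-a_1w_1=by+\sum_{j=2}^{t+1}a_jw_j.$$
Hence $x\in I$. Since $A/\mathfrak b$ is Cohen-Macaulay, $Q\cap\mathfrak b=Q\mathfrak b$. So $a_1y=w_1\notin Q$, that is, $y\notin I$. By Lemma (2.5), $x^2\notin QI$. ∎

By (3.6), every Buchsbaum ring of dimension $d$ and depth $t<d$ has $e\ge\binom{d-1}{t-1}+1$. Thus, for arbitrary parameter ideals, the numbers $d$, $t$, and $e$ alone can force $I^2=QI$ only when $e=\binom{d-1}{t-1}+1$ or $e=\binom{d-1}{t-1}+2$. We do not decide these two cases in general.
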